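\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bw{\mathbf{w}}
\def\bA{\mathbf{A}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}

\begin{document}
\baselineskip=15pt

\title{A short proof of the Jensen--Minkowski inequality\\
for operator means and anti-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bourin and Hiai proved that
$\|f(A\,\sigma\,B)\|_!\ge\|f(A)\|_!\,\sigma\,\|f(B)\|_!$ for doubly concave
functions, derived anti-norms and geodesic means. We give a short proof based
on Cauchy's interlacing theorem and scalar convexity. It consists in reading
each mean in its own eigenbasis, and it applies without change to several
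matrices. As a by-product, the inequality is shown to hold for a Kubo--Ando
mean exactly when the representing function is geometrically convex.
\end{abstract}

\section{Introduction}

Minkowski's inequality for positive semidefinite $n\times n$ matrices,
\begin{equation}\label{Mink}
{\det}^{1/n}\Bigl(\frac{A+B}{2}\Bigr)\ge\frac{{\det}^{1/n}A+{\det}^{1/n}B}{2},
\end{equation}
survives three simultaneous changes. One may replace the arithmetic mean by an
average $\sigma$ of weighted geometric means, replace $\det^{1/n}$ by a derived
anti-norm, and insert a doubly concave function $f$. The outcome,
\begin{equation}\label{main}
\|f(A\,\sigma\,B)\|_!\ge\|f(A)\|_!\,\sigma\,\|f(B)\|_!,
\end{equation}
is the main theorem of Bourin and Hiai \cite[Theorem 4.7]{BH}.

Section 2 contains the definitions and the entire proof of \eqref{main}, with
no restriction on the function, its domain, or the rank of the matrices.
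Section 3 observes that the same lines prove the version for several matrices.
Section 4 is a complement, on which nothing else depends. It uses the same
method to answer the question, raised in \cite[Section 4]{BH}, whether
\eqref{main} extends to all geometrically convex means.

The proof in \cite{BH} has four ingredients: a Jensen inequality for unitary
orbits (see \cite{BL}); a log-majorization of Ando--Hiai type \cite{AH}, from
antisymmetric tensor powers and Horn's inequality; the superadditivity of
derived anti-norms, from duality and a second derivative computation; and
H\"older's inequality for gauge functions. For several matrices it also needs
Sturm's law of large numbers \cite{St}. The geometric mean part has been
revisited since. Sra and Hosseini \cite{SH} derive geodesic convexity of
spectral functions from log-majorization, and Bourin and Shao \cite{BS} obtain
it for non-decreasing functions from the inequalities of Ando and Horn. Hiai
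and Lim \cite{HL} reach the log-majorization for several matrices through
Ando--Hiai and Lie--Trotter type results. Zhou \cite{Zh} refines it to Horn
inequalities by means of compressions and Schubert varieties.

We keep the order of \cite{BH}, treating the geometric mean first and
integrating afterwards, but we quote none of these results. The arithmetic mean
of matrices, written in its own eigenbasis, is the arithmetic mean of their
diagonals, and by Schur's theorem a diagonal is majorized by the spectrum. This
is the classical route to concavity of spectral functions, see \cite{Da}. Our
observation is that the geometric mean behaves in the same way, provided that
the diagonal is replaced by a suitable \emph{geometric diagonal}. All that is
then required of the anti-norm follows from the arithmetic-geometric mean
inequality for numbers.

Let $\bM_n\{\Omega\}$ be the set of Hermitian matrices with spectrum in an
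interval $\Omega$, and put $\bM_n^+=\bM_n\{[0,\infty)\}$ and
$\bP_n=\bM_n\{(0,\infty)\}$. The vector $\lambda(A)$ lists the eigenvalues of
$A$ in decreasing order. Functions, products and inequalities of vectors are
taken entrywise. We write $x\prec_wy$ if, for each $k$, the sum of any $k$
entries of $x$ is at most the sum of the $k$ largest entries of $y$. We write
$x\prec y$ if moreover the total sums agree, and $x\prec_{(\log)}y$ if
$\log x\prec\log y$. Section 2 quotes only three textbook facts
\cite[Sections III.1, II.1, IV.1--2]{Bh}.
\begin{itemize}
\item[(a)] (Interlacing.) If $A_J$ is a $k\times k$ principal submatrix of a
Hermitian matrix $A$, then $\lambda_j(A_J)\le\lambda_j(A)$ for $j\le k$.
\item[(b)] If $x\prec y$, then $x$ is a convex combination of permutations
of $y$.
\item[(c)] For a symmetric (unitarily invariant) norm,
$u\mapsto\|\diag(u)\|$ is permutation invariant and non-decreasing on
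$[0,\infty)^n$.
\end{itemize}

\section{Jensen inequality for geodesic means}

A continuous function $f:\Omega\to[0,\infty)$ on an interval
$\Omega\subset[0,\infty)$ is \emph{doubly concave} if it is concave and also
geometrically concave, that is, $f(\sqrt{st})\ge\sqrt{f(s)f(t)}$. By
continuity, $f(s^{1-\theta}t^\theta)\ge f(s)^{1-\theta}f(t)^\theta$ for
$0\le\theta\le1$, and the same terminology will be used for functions of a
vector. A symmetric norm and a number $p>0$ determine the
\emph{derived anti-norm}
$$
\|X\|_!:=\|X^{-p}\|^{-1/p}\quad(X\in\bP_n),\qquad
\|X\|_!:=0\quad(X\in\bM_n^+\setminus\bP_n).
$$
It is continuous on $\bM_n^+$, because (c) bounds it by a constant multiple of
$\lambda_n(X)$.

An operator mean \cite{KA} is given on $\bP_n$ by
$$
A\,\sigma\,B=A^{1/2}h(A^{-1/2}BA^{-1/2})A^{1/2},
$$
where the representing function $h\ge0$ is operator monotone on $[0,\infty)$
and $h(1)=1$. On $\bM_n^+$ it is the limit of
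$(A+\varepsilon I)\,\sigma\,(B+\varepsilon I)$ as $\varepsilon\searrow0$. The
choice $h(t)=t^\alpha$ gives the weighted geometric mean $\#_\alpha$. The mean
is \emph{geodesic} if $h(t)=\int_0^1t^\alpha\,d\nu(\alpha)$ for a probability
measure $\nu$, so that $A\,\sigma\,B=\int_0^1A\,\#_\alpha\,B\,d\nu(\alpha)$.

\begin{theorem}[Bourin--Hiai]\label{T-main}
Inequality \eqref{main} holds for every geodesic mean $\sigma$, every derived
anti-norm, every doubly concave $f$ on $\Omega$, and all
$A,B\in\bM_n\{\Omega\}$.
\end{theorem}

The proof rests on one lemma about vectors and one about matrices. Put
$$
N(u):=\|\diag(u)\|_!,\qquad \varphi(x):=N(f(x)),\qquad
F(X):=\|f(X)\|_!=\varphi(\lambda(X)).
$$

\begin{lemma}\label{L-scalar}
The functions $N$ and $\varphi$ are concave and geometrically concave. In
particular, for $y\in\Omega^n$,
\begin{equation}\label{Schur}
\varphi(x)\ge\varphi(y)\qquad\text{whenever $x\prec y$ or $x\prec_{(\log)}y$.}
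\end{equation}
\end{lemma}

\begin{proof}
The function $N$ is continuous, homogeneous, non-decreasing and permutation
invariant. Let $N(u)=N(v)=1$ and $0\le\theta\le1$. Then
$(u^{1-\theta}v^\theta)^{-p}\le(1-\theta)u^{-p}+\theta v^{-p}$, and the right
side has norm at most $1$. Hence
$$
N((1-\theta)u+\theta v)\ge N(u^{1-\theta}v^\theta)\ge1.
$$
Apply this to $u/N(u)$ and $v/N(v)$ for arbitrary positive vectors $u,v$. The
second inequality becomes geometric concavity. With
$\theta=N(v)/(N(u)+N(v))$, the outer terms give $N(u+v)\ge N(u)+N(v)$, hence
concavity. Both properties extend to $[0,\infty)^n$ by continuity, and they
pass to $\varphi$ since $N$ is non-decreasing. Finally, \eqref{Schur} follows
from (b), applied to $x,y$ or to $\log x,\log y$.
\end{proof}

For $A\in\bP_n$ and a diagonal matrix $C=\diag(c)\in\bP_n$, define the diagonal
$d(A)$ and the \emph{geometric diagonal} $d_C(A)$ by
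$$
d(A)_i:=A_{ii},\qquad
d_C(A)_i:=c_i\exp\Bigl(\bigl[\log(C^{-1/2}AC^{-1/2})\bigr]_{ii}\Bigr).
$$

\begin{lemma}\label{L-diag}
We have $d(A)\prec\lambda(A)$ and $d_C(A)\prec_{(\log)}\lambda(A)$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $k$ indices. By (a), $\Tr A_J\le\sum_{j\le k}\lambda_j(A)$,
with equality for $k=n$. This is the first relation, due to Schur. Next let
$T=C^{-1/2}AC^{-1/2}$, and let $v_1,\dots,v_k$ be orthonormal eigenvectors of
$T_J$, padded with zeros to lie in $\bC^n$. By concavity of the logarithm,
$$
\sum_{i\in J}[\log T]_{ii}=\sum_{j=1}^k\langle v_j,(\log T)v_j\rangle
\le\sum_{j=1}^k\log\langle v_j,Tv_j\rangle=\log\det T_J.
$$
As $C$ is diagonal, $\det A_J=\det T_J\prod_{i\in J}c_i$. So, by (a) again,
$$
\prod_{i\in J}d_C(A)_i\le\det A_J\le\prod_{j\le k}\lambda_j(A),
$$
with equality throughout for $k=n$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-main}.}\enspace
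In the first two steps $A$ and $B$ are invertible. Since $F$ is unitarily
invariant, each step may use its own orthonormal basis.

\smallskip
\emph{Step 1.} Let $G=A\,\#_\alpha\,B$ and $Z=A^{-1/2}BA^{-1/2}$. The matrix
$U=G^{-1/2}A^{1/2}Z^{\alpha/2}$ satisfies $UU^*=I$, and
$$
G^{-1/2}AG^{-1/2}=UZ^{-\alpha}U^*,\qquad G^{-1/2}BG^{-1/2}=UZ^{1-\alpha}U^*.
$$
This gives the well-known identity
\begin{equation}\label{K2}
(1-\alpha)\log(G^{-1/2}AG^{-1/2})+\alpha\log(G^{-1/2}BG^{-1/2})=0.
\end{equation}
In a basis where $G$ is diagonal, the diagonal entries of \eqref{K2} say that
$$
d(G)=d_G(A)^{1-\alpha}\,d_G(B)^\alpha .
$$
By the two lemmas, $G\in\bM_n\{\Omega\}$ and
$$
F(G)=\varphi(d(G))\ge\varphi(d_G(A))^{1-\alpha}\varphi(d_G(B))^\alpha
\ge F(A)^{1-\alpha}F(B)^\alpha .
$$

\emph{Step 2.} In a basis where $A\,\sigma\,B$ is diagonal, its eigenvalues are
the entries of $\int d(A\,\#_\alpha\,B)\,d\nu(\alpha)$. The two lemmas and
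Step 1 yield
\begin{align*}
F(A\,\sigma\,B)&\ge\int_0^1\varphi(d(A\,\#_\alpha\,B))\,d\nu(\alpha)
\ge\int_0^1F(A\,\#_\alpha\,B)\,d\nu(\alpha)\\
&\ge\int_0^1F(A)^{1-\alpha}F(B)^\alpha\,d\nu(\alpha)=F(A)\,\sigma\,F(B).
\end{align*}

\emph{Step 3.} Let $A,B\in\bM_n\{\Omega\}$ be arbitrary. There is nothing to
prove if $\Omega$ is a point, so let $\tau$ be interior to $\Omega$. Apply
Step 2 to $(A+\varepsilon\tau I)/(1+\varepsilon)$ and
$(B+\varepsilon\tau I)/(1+\varepsilon)$, whose spectra are interior to
$\Omega$. Their mean tends to $A\,\sigma\,B$ as $\varepsilon\searrow0$. Since
$F$ and the scalar mean are continuous, \eqref{main} follows.\qed

\section{Means of several matrices}

Let $\bA=(A_1,\dots,A_m)\in\bP_n^m$ and let $\bw$ be a probability vector. The
weighted geometric mean $G=G_m(\bw;\bA)$ is the minimizer over $X\in\bP_n$ of
$\sum_jw_j\Tr\log^2(X^{-1/2}A_jX^{-1/2})$. The vanishing of the gradient at $G$
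is the Karcher equation (see \cite{Mo,LP})
\begin{equation}\label{Km}
\sum_{j=1}^mw_j\log(G^{-1/2}A_jG^{-1/2})=0,
\end{equation}
which is often taken as the definition. A geodesic mean of $m$ variables is
$\sigma_m(\bA)=\int G_m(\bw;\bA)\,d\nu(\bw)$, with $\nu$ a probability measure
on the simplex of weights. On scalars it equals
$\int\prod_ja_j^{w_j}\,d\nu(\bw)$. A continuous function $g\ge0$ is
\emph{doubly convex} if it is convex and $g(\sqrt{st})\le\sqrt{g(s)g(t)}$.

\begin{theorem}[{\cite[Theorem 5.5]{BH}}]\label{T-several}
Let $\Omega\subset(0,\infty)$ and $A_1,\dots,A_m\in\bM_n\{\Omega\}$. For $f$
doubly concave and $g$ doubly convex on $\Omega$,
\begin{align*}
\|f(\sigma_m(\bA))\|_!&\ge\sigma_m(\|f(A_1)\|_!,\dots,\|f(A_m)\|_!),\\
\|g(\sigma_m(\bA))\|&\le\sigma_m(\|g(A_1)\|,\dots,\|g(A_m)\|),
\end{align*}
where the derived anti-norm and the symmetric norm are arbitrary.
\end{theorem}

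\begin{proof}
When $G$ is diagonal, \eqref{Km} gives $d(G)=\prod_jd_G(A_j)^{w_j}$. Hence
$F(G)\ge\prod_jF(A_j)^{w_j}$ as in Step 1, and Step 2 gives the first
inequality. For the second, take $\varphi(x)=\|\diag(g(x))\|$. If
$\diag(u)$ and $\diag(v)$ are positive and of norm $1$, then
$u^{1-\theta}v^\theta\le(1-\theta)u+\theta v$ has norm at most $1$. Thus
$\varphi$ is geometrically convex as well as convex, and \eqref{Schur} and the
inequalities of Steps 1 and 2 are reversed.
\end{proof}

\section{Geometrically convex means}

The representing function of a geodesic mean is geometrically convex. The
converse fails, for instance for $((1+t^q)/2)^{1/q}$ with $0<q<1$ and $1/q$ not
an integer \cite[Example 3.11]{BH}; see also \cite{Wa}. Comparing the two
diagonals of Lemma \ref{L-diag} gives the exact range of validity of
\eqref{main}. We do not know of an earlier proof of this result.

\begin{theorem}\label{T-gc}
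An operator mean $\sigma$ satisfies \eqref{main} for all $n$, all derived
anti-norms, all doubly concave $f$ and all $A,B\in\bM_n\{\Omega\}$ if and only
if its representing function $h$ is geometrically convex on $(0,\infty)$.
\end{theorem}

A non-negative concave function is either zero or positive throughout the
interior of its interval. In the next two lemmas we assume that $\Omega$ is
open and $f>0$.

\begin{lemma}\label{L-mean}
Let $M:(0,\infty)^r\to(0,\infty)$ be non-decreasing, homogeneous, concave and
geometrically convex, with $M(1,\dots,1)=1$. Then $f(M(x))\ge M(f(x))$ for
$x\in\Omega^r$.
\end{lemma}

\begin{proof}
Put $z=M(x)\in\Omega$, $\gamma=zf'_+(z)/f(z)$, $u=x/z$ and $v=f(x)/f(z)$. Then
$M(u)=1$, and we must show $M(v)\le1$. The right tangents of the concave
functions $\log f(e^t)$ and $f(t)$ give
$$
v\le u^\gamma,\qquad v\le1+\gamma(u-1).
$$
If $0\le\gamma\le1$, then $M(v)\le M(u^\gamma)\le M(u)^\gamma=1$. Otherwise,
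the concave function $s\mapsto M(1+s(u-1))$ equals $1$ at $s=0$ and at $s=1$,
so it is at most $1$ at $s=\gamma$.
\end{proof}

\begin{lemma}\label{L-between}
If $A\in\bM_n\{\Omega\}$ and $d_C(A)\le x\le d(A)$, then $\varphi(x)\ge F(A)$.
\end{lemma}

\begin{proof}
Fix $s\in\bR$ and let $\psi(t)=\max\{f(t)^{-p}-s,0\}$ on
$[\lambda_n(A),\lambda_1(A)]$. This function is convex both in $t$ and in
$\log t$. Split it at a minimum point $\tau$, a familiar device (compare
\cite{BL,Zh}), as $\psi=\psi_1+\psi_2$ with
$$
\psi_1(t)=\psi(\min\{t,\tau\}),\qquad
\psi_2(t)=\psi(\max\{t,\tau\})-\psi(\tau).
$$
Here $\psi_1$ is non-increasing and convex in $\log t$, while $\psi_2$ is
non-decreasing and convex in $t$. By Lemma \ref{L-diag} and (b),
$$
\sum_i\psi(x_i)\le\sum_i\psi_1(d_C(A)_i)+\sum_i\psi_2(d(A)_i)
\le\sum_i\psi(\lambda_i(A)).
$$
As $s$ is arbitrary, $f(x)^{-p}\prec_wf(\lambda(A))^{-p}$. Symmetric norms
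respect $\prec_w$ on positive vectors (Ky Fan's dominance theorem
\cite[Section IV.2]{Bh}), which proves the claim.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-gc}.}\enspace
Suppose that \eqref{main} holds. Take $f(t)=t$, $A=I$, $B=\diag(s,t)$ and half
the trace norm on $\bM_2$. Letting $p\searrow0$ gives
$\sqrt{h(s)h(t)}\ge h(\sqrt{st})$.

Conversely, let $h$ be geometrically convex. Operator monotone functions on
$[0,\infty)$ are concave, so the scalar mean $s\,\sigma\,t=sh(t/s)$ satisfies
the hypotheses of Lemma \ref{L-mean}. By the approximation in Step 3, we may
assume that $\Omega$ is open and $f>0$. Choose a basis in which
$C=A\,\sigma\,B=\diag(c)$. With $Z=A^{-1/2}BA^{-1/2}$, the matrix
$U=C^{-1/2}A^{1/2}h(Z)^{1/2}$ is unitary, and
$$
C^{-1/2}AC^{-1/2}=Uh(Z)^{-1}U^*,\qquad C^{-1/2}BC^{-1/2}=UZh(Z)^{-1}U^*.
$$
These two matrices thus have a common orthonormal eigenbasis $(v_j)$, with
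eigenvalues $s_j,t_j$ such that $s_j\,\sigma\,t_j=1$. Let $P_{ij}$ be the
squared modulus of the $i$th coordinate of $v_j$. Then $\sum_jP_{ij}=1$ and
$$
d_C(A)_i=c_i\prod_js_j^{P_{ij}}\le c_i\sum_jP_{ij}s_j=d(A)_i,
$$
and likewise for $B$. Geometric convexity and concavity of the scalar mean give,
entrywise,
$$
d_C(A)\,\sigma\,d_C(B)\le c\le d(A)\,\sigma\,d(B).
$$
By the intermediate value theorem in each coordinate, $c=x\,\sigma\,y$ for some
vectors with $d_C(A)\le x\le d(A)$ and $d_C(B)\le y\le d(B)$.

Put $a=\varphi(x)$ and $b=\varphi(y)$. The convex function $\log h(e^r)$ has a
supporting line at $r=\log(b/a)$. Its slope $\alpha$ lies in $[0,1]$, because
$h(t)$ is non-decreasing and $h(t)/t$ is non-increasing. Therefore
$$
s\,\sigma\,t\ge(a\,\sigma\,b)\,(s/a)^{1-\alpha}(t/b)^\alpha,\qquad s,t>0.
$$
Using Lemma \ref{L-mean}, this bound, and Lemmas \ref{L-scalar} and
\ref{L-between} in turn, we obtain
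\begin{align*}
F(C)=N(f(x\,\sigma\,y))&\ge N(f(x)\,\sigma\,f(y))\\
&\ge(a\,\sigma\,b)\,N\bigl((f(x)/a)^{1-\alpha}(f(y)/b)^\alpha\bigr)\\
&\ge a\,\sigma\,b\ge F(A)\,\sigma\,F(B).
\end{align*}
This is \eqref{main}.\qed

\bigskip
Lemma \ref{L-mean} also frees the other Jensen inequality of \cite{BH}, for
power means, from the unitary orbit theorem. For a unital positive linear map
$\bE:\bM_n\to\bM_m$ and $0<q\le1$, write $\bE_q(Z)=\bE(Z^q)^{1/q}$.

\begin{prop}[{\cite[Theorem 2.7]{BH}}]
Let $f$ be doubly concave on $\Omega$ and $Z\in\bM_n\{\Omega\}$. For each $k$,
the product of the $k$ smallest eigenvalues of $f(\bE_q(Z))$ is at least that
of $\bE_q(f(Z))$. If $f$ is monotone, then
$\lambda(f(\bE_q(Z)))\ge\lambda(\bE_q(f(Z)))$.
\end{prop}

\begin{proof}
Let $Z=\sum_jz_jQ_j$ be the spectral decomposition and $Y=\bE(f(Z)^q)$. For a
unit vector $v$, put $w_j=\langle v,\bE(Q_j)v\rangle$. Lemma \ref{L-mean} for
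$M(x)=(\sum_jw_jx_j^q)^{1/q}$, extended to endpoints of $\Omega$ by continuity,
gives
\begin{equation}\label{state}
f\bigl(\langle v,\bE(Z^q)v\rangle^{1/q}\bigr)^q\ge\langle v,Yv\rangle.
\end{equation}
In an eigenbasis of $\bE(Z^q)$, the eigenvalues of $f(\bE_q(Z))^q$ therefore
dominate the diagonal entries of $Y$. By Hadamard's inequality and interlacing,
any $k$ of these entries have product at least that of the $k$ smallest
eigenvalues of $Y$. For monotone $f$ we use the min-max argument of \cite{BL}.
On the span of the first $k$ eigenvectors of $\bE(Z^q)$, or of the last $k$,
the left side of \eqref{state} is at most the $k$th smallest eigenvalue of
$f(\bE_q(Z))^q$. That number then bounds the $k$th smallest eigenvalue of $Y$.
\end{proof}

If $0\in\Omega$, sub-unital maps are covered by assigning the missing weight
$1-\sum_jw_j$ to the point $0$. For unital $\bE$ and invertible $Z$ and $f(Z)$,
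the case $q=0$ is a limit.

\section{Concluding remarks}

The proof of Theorem \ref{T-main} sees $f$ and the anti-norm only through
$\varphi$. It therefore applies to every non-negative continuous symmetric
function on $\Omega^n$ that is concave and geometrically concave. For an
example of Theorem \ref{T-gc}, take $f(t)=t$ and the Ky Fan $k$-norm divided by
$k$, and let $p\searrow0$. This gives
$\Delta_k(A\,\sigma\,B)\ge\Delta_k(A)\,\sigma\,\Delta_k(B)$ for all
geometrically convex means, where $\Delta_k$ is the geometric mean of the $k$
smallest eigenvalues, as asked in \cite[Remark 3.4]{BH}. The finer
log-supermajorizations conjectured in \cite[Remark 3.8]{BH} are not treated
here.

\end{document}
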